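# Morphological thermodynamics for hard bodies with an exact remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The morphometric approach writes the cost of inserting a solute into a liquid as a linear combination of the solute's intrinsic volumes. Its existing derivation from the virial series keeps part of each diagram and gives no bound on what is discarded. We resum every diagram, for arbitrary mixtures of hard convex bodies in $d$ dimensions. The insertion cost of a convex solute splits exactly into a morphometric part and $d$ integrals over truncated correlation functions. Averaged over solute placements in a finite container, this identity holds at every density. In the bulk it holds under a spatial mixing condition, which we verify in an explicit range of activities. The morphometric part then has the exact pressure, surface tension and mean curvature coefficient. For a solute of size $\lambda$ the remainder is $\mathcal O(\lambda^{d-2})$ in general and $\mathcal O(\lambda^{d-3})$ for smooth shapes, and both rates are sharp. The leading smooth correction is a bending energy, whose rigidity is a fourth moment of the pair correlations at a planar wall.

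## I. Introduction

Many problems in solvation reduce to finding the grand potential cost $\Delta\Omega[K]$ of excluding a liquid from a region $K$. Density functional theories such as fundamental measure theory (FMT) [1] estimate this cost well, but need a new minimisation for each shape. Morphological thermodynamics [2,3] avoids the minimisation by assuming

$$\Delta\Omega[K]\approx\sum_{k=0}^d a_kV_k[K]. \tag{1}$$

The coefficients $a_k$ depend only on the liquid. In $d=3$ the intrinsic volumes $V_k$ are proportional to the volume, the area, and the integrated mean and Gaussian curvatures.

Robinson, Roth and Royall [4] derived (1) for mixtures of hard convex bodies by retaining the configurations in the virial series where all particles share a common point, as in derivations of FMT [5]. They identified the first omitted term but did not estimate the sum of such terms. That sum is extensive. Their pressure for hard spheres in $d=3$ misses the third virial coefficient, so the error grows with the volume of the solute.

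Corrections to (1) are known in special cases. For hard spheres at spherical and cylindrical walls they have been found with FMT [6], in simulations [7], and from low-order cluster integrals [8,9]. In particular, Urrutia [8] showed that the bending rigidity is non-zero at second order in density. There is related work on soft spheres and polytopal containers [10], and on hard rectangles [11]. Stillinger and Cotter [12] studied the curvature expansion for a spherical cavity through wall correlation functions. On the rigorous side, Pogosian [13] and Collet and Dunlop [14] obtained asymptotic geometric expansions for dilute gases in large containers. These results are approximate, of finite order in density, or asymptotic in size.

Here we obtain an exact decomposition

$$\beta\Delta\Omega[K]=\sum_{k=0}^d\beta a_kV_k[K]+\mathcal E[K] \tag{2}$$

for convex solutes of any size in the same general mixtures as Ref. [4], with a closed expression and sharp bounds for $\mathcal E$. We first replace each Mayer cluster by its *convex hull*, which makes every diagram morphometric. The error of this replacement is decided by at most $d+1$ particles of the cluster, so all the others can be summed out. The resulting identity no longer needs the series to converge. For large smooth solutes in $d=3$, the error falls from order volume to order one, and it tends to zero once an explicit bending term is included.

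We borrow several ideas. It is known that large parallel bodies of a set and of its convex hull have nearly equal volumes [15]. The few decisive particles form a basis in the sense of generalised linear programming [16], and summing over them resembles the counting of faces of random polytopes [17]. The Appendix adapts an argument of Michelen and Perkins [18].

Section II fixes notation and section III carries out the resummation. In section IV we extend it to every density in a finite container, and then to the bulk. The bulk results assume spatial mixing, which we prove for activities $z<e/v$, where $v$ is an excluded volume. Section V bounds the remainder and finds its leading term. In section VI we express the hard sphere coefficients as wall sum rules and check them against known cluster integrals.

## II. Notation and facts from integral geometry

A convex body is a compact convex set with non-empty interior. We write $\mathcal B$ for the unit ball and $\omega_d$ for its volume. The volume and area are $V=V_d$ and $A=2V_{d-1}$, and the support function is $h_K(\mathbf q)=\max_{\mathbf y\in K}\mathbf q\cdot\mathbf y$. The set $K\pm K'$ consists of all sums or differences of points. The measure $dg$ on rigid motions is Lebesgue measure times the normalised measure on rotations. We take $d\ge2$ unless stated otherwise.

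The geometric facts we need are in Ref. [19]. For non-empty compact convex sets, the principal kinematic formula is

$$\int \mathbb 1[gK\cap K'\ne\varnothing]\,dg=\sum_{k=0}^d\frac{V_k[K]\,V_{d-k}[K']}{C_{k,d-k}},\qquad C_{k,d-k}=\binom dk\frac{\omega_d}{\omega_k\omega_{d-k}}. \tag{3}$$

Areas and mixed volumes increase under inclusion. The surface area measure of $K$ assigns to a set of directions the area of the boundary points with those normals. It can only increase when $K$ is replaced by $K+K'$.

The solvent consists of convex bodies $K_1,\dots,K_m$, each containing the origin and of diameter at most $\sigma$. Their activities are $z\nu_s$, with $\sum_s\nu_s=1$. A particle $x$ is a placed body $gK_s$, and $\int dx=\sum_s\nu_s\int dg$. The largest mean excluded volume is $v=\max_x\int\mathbb 1[x\cap x'\ne\varnothing]\,dx'$. For a list $X=(x_1,\dots,x_n)$, whose members may overlap, $\operatorname{conv}X$ and $L(X)$ are the convex hull and diameter of the union.

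We call the distance from a particle to the solute $K$ its *gap*. Fix a species and orientation, and let $B$ be this body placed at the origin. The positions with gap $t>0$ form the boundary of the convex body $K+t\mathcal B-B$, and the volume element is $dt$ times the area element there. By monotonicity of area, the particles with gap in $(0,\delta]$ have measure at most

$$\delta\,A[K+(\sigma+\delta)\mathcal B]\ \text{ in total},\qquad \delta\,d\,\omega_dL^{d-1}\ \text{ inside any ball of radius }L. \tag{4}$$

A particle *avoids* an obstacle $O\subset\mathbb R^d$ if its interior misses $O$. When $O$ has bounded complement, $\Xi(O)$ is the grand partition function of hard particles avoiding it. The insertion probability is $P(x|O)=\Xi(O\cup x)/\Xi(O)$. The $j$-particle density is

$$\rho^{(j)}(X|O)=z^j\prod_{i=1}^jP(x_i\,|\,O\cup x_1\cup\dots\cup x_{i-1}) \tag{5}$$

if the $x_i$ avoid $O$ and each other, and is zero otherwise. The truncated correlation functions $u_j$ are defined by writing $\rho^{(j)}$ as a sum over partitions of products of the $u$'s. For example, $u_2=\rho^{(2)}-\rho^{(1)}\rho^{(1)}$. Since the interactions are repulsive, forbidding a set of particles of measure $\delta$ lowers $\ln\Xi$ by at most $z\delta$. In particular $e^{-zv}\le P\le1$.

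Let $\phi_n$ be the sum over connected graphs on $n$ vertices of products of Mayer functions $f_{ij}$. The activity expansions are [20]

$$\ln\Xi(O)=\sum_{n\ge1}\frac{z^n}{n!}\int_{X\text{ avoids }O}\phi_n(X)\,dX, \tag{6a}$$

$$u_j(S|O)=\sum_{n\ge0}\frac{z^{j+n}}{n!}\int_{X\text{ avoids }O}\phi_{j+n}(S,X)\,dX, \tag{6b}$$

where $S$ is a list of $j$ particles avoiding $O$. By Penrose's inequality [21], $|\phi_n|$ is at most the number of spanning trees of the overlap graph, so $|\phi_n|\le n^{n-2}$.

## III. Resummation over convex hulls

We place the liquid in a compact container $\Lambda$ of volume $|\Lambda|$. In this section $|z||\Lambda|<1/3$, so all the series converge absolutely.

### A. The morphometric part

The insertion cost of a convex body $K$ is $\beta\Delta\Omega_\Lambda[K]=\ln\Xi(\Lambda^c)-\ln\Xi(\Lambda^c\cup K)$. From (6a),

$$\beta\Delta\Omega_\Lambda[K]=\sum_{n\ge1}\frac{z^n}{n!}\int_\Lambda\phi_n(X)\,\mathbb 1[\text{some }x_i\text{ meets }K]\,dX. \tag{7}$$

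We say that $X$ *straddles* $K$ if its hull meets $K$ but none of its particles does. Then

$$\mathbb 1[\text{some }x_i\text{ meets }K]=\mathbb 1[\operatorname{conv}X\text{ meets }K]-\mathbb 1[X\text{ straddles }K]. \tag{8}$$

This splits (7) as $M_\Lambda[K]+\mathcal E_\Lambda[K]$. The first part involves the intersection of just two convex sets, so (3) applies to every diagram:

$$\int M_\Lambda[gK]\,dg=\sum_{k=0}^d\alpha_kV_k[K],\qquad \alpha_k=\frac1{C_{k,d-k}}\sum_{n\ge1}\frac{z^n}{n!}\int_\Lambda\phi_n(X)\,V_{d-k}[\operatorname{conv}X]\,dX. \tag{9}$$

Because $V_0=1$, we have $\alpha_d=\ln\Xi(\Lambda^c)$.

A single particle cannot straddle $K$, and neither can a connected cluster in $d=1$. The remainder therefore vanishes in both exact limits of Ref. [4], namely first order in density and hard rods.

### B. The remainder

To sum the second part we attach an optimal wall to each cluster. Choose an origin in the interior of $K$. For $w=(\epsilon,\mathbf q)\in[0,\infty)\times\mathbb R^d$ define

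$$W(w)=\{\mathbf y:\ \mathbf q\cdot\mathbf y+\epsilon|\mathbf y|^2<1\}. \tag{10}$$

For $w\ne0$ this is an open half-space or an open ball containing the origin. We rank the $w$ lexicographically by the triple $(\epsilon,\,h_K(\mathbf q),\,|\mathbf q|^2)$, smaller being better. All three entries are convex functions of $w$. Hence the parameters strictly better than a given $w$ form a convex set, which contains the open segment from $w$ to any of its members.

Let all particles of $X$ miss $K$. We call $w$ *admissible* if they all avoid $W(w)$. Each particle imposes a closed convex constraint on $w$. We discard the null set of configurations in which the origin lies on the boundary of the hull of a subset of $X$. A best admissible parameter $w(X)$ then exists:

- If the origin is outside $\operatorname{conv}X$, a separating plane shows that $\epsilon=0$ is possible. The minimum of $h_K$ is attained because $h_K$ grows in all directions.
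- If the origin is inside, $\epsilon=0$ is impossible, but $(\epsilon,\mathbf 0)$ is admissible for large $\epsilon$. Admissibility implies $\mathbf q\cdot\mathbf y\ge1-\epsilon L(X)^2$ on the hull. This bounds $\mathbf q$ when $\epsilon$ is bounded, so the minimum is again attained.

Strict convexity of $|\mathbf q|^2$ makes $w(X)$ unique. We write $W_X=W(w(X))$ and $w(\varnothing)=0$. The optimal wall has four properties.

1. *The value $w(X)$ decides whether $X$ straddles $K$.* By strict separation, the hull misses $K$ exactly when $\epsilon=0$ and $h_K(\mathbf q)<1$ at the optimum.

2. *For $S\subset X$, we have $w(S)=w(X)$ exactly when the other particles avoid $W_S$.* This follows from uniqueness of the optimum.

3. *Deleting a particle that does not touch $W_X$ leaves $w(X)$ unchanged.* Otherwise, move slightly from $w(X)$ towards the new optimum. The deleted particle's constraint was strict, so this gives a better parameter which is still admissible for $X$.

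4. *Some $S\subset X$ with at most $d+1$ members has $w(S)=w(X)$.* The constraints of the particles, together with the set of parameters better than $w(X)$, are convex sets in $\mathbb R^{d+1}$ with empty intersection. By Helly's theorem, at most $d+2$ of them already have empty intersection. One of these must be the set of better parameters, since $w(X)$ satisfies all the constraints.

Call $S$ a *basis* if no proper subset has the same optimum. Every $X$ contains a basis $S$ with $w(S)=w(X)$, and it has at most $d+1$ members by property 4.

For almost every $X$ this basis is unique. Indeed, for fixed $S$, a particle outside $S$ touches $W_S$ without entering it only on a null set of positions. Away from these null sets, property 3 shows that a basis with optimum $w(S)$ contains no particle outside $S$. It must therefore equal $S$.

Let $\mathcal S_j[K]$ be the set of $j$-particle bases that straddle $K$. Properties 1 and 2 now give, almost everywhere,

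$$\mathbb 1[X\text{ straddles }K]=\sum_{j=2}^{d+1}\ \sum_{S\subset X,\ |S|=j}\mathbb 1\big[S\in\mathcal S_j[K]\big]\prod_{x\in X\setminus S}\mathbb 1[x\text{ avoids }K\cup W_S]. \tag{11}$$

On the right, the particles outside $S$ feel only a hard obstacle. Inserting (11) into the series gives $\binom nj$ equal terms for each $j$, and the sum over $n$ is exactly (6b). Thus

$$\mathcal E_\Lambda[K]=-\sum_{j=2}^{d+1}\frac1{j!}\int_{\mathcal S_j[K]}u_j(S\,|\,\Lambda^c\cup K\cup W_S)\,dS. \tag{12}$$

## IV. Continuation to finite densities

### A. Any density in a finite container

Expression (12) makes sense for every $z>0$, and we now take it as the definition of $\mathcal E_\Lambda$. The chosen origin moves with the solute.

The container holds at most some number $N$ of particles. For any $O\supset\Lambda^c$, $\Xi(O)$ is therefore a polynomial in $z$ of degree at most $N$, with non-negative coefficients and constant term 1. Let $U$ be the union of the disc $|z||\Lambda|<1/3$ and the sector $|\arg z|<\pi/2N$. On $U$ we have $\operatorname{Re}\Xi(O)\ge1/2$ and $|\Xi(O)|\le e^{|z||\Lambda|}$. So $\ln\Xi$ and the $u_j$ are analytic on $U$, and locally bounded uniformly in the obstacle. The integral

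$$F_z[K]=\int\big(\beta\Delta\Omega_\Lambda[gK]-\mathcal E_\Lambda[gK]\big)\,dg$$

runs over a bounded domain, so it too is analytic on $U$.

Take $d+1$ balls of different radii. Their intrinsic volumes form an invertible Vandermonde-type matrix. There are thus unique analytic functions $\alpha_k(z)$ with $F_z=\sum_k\alpha_kV_k$ on these balls. For any other $K$, the difference $F_z[K]-\sum_k\alpha_kV_k[K]$ vanishes on the disc by (9), and hence throughout $U$. We conclude that

$$\int\beta\Delta\Omega_\Lambda[gK]\,dg=\sum_{k=0}^d\alpha_k(z)V_k[K]+\int\mathcal E_\Lambda[gK]\,dg\qquad\text{for all }z>0, \tag{13}$$

with $\alpha_d=\ln\Xi(\Lambda^c)$. This identity makes no assumption about the phase of the solvent.

### B. The bulk liquid

To remove the container we need distant obstacles to have little influence. We use a form of *strong spatial mixing*: there are constants $c_0$ and $\xi$ such that

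$$|P(x|O)-P(x|O')|\le c_0\,e^{-r/\xi} \tag{14}$$

whenever $O$ and $O'$ coincide within distance $r$ of $x$. The Appendix proves (14) for every mixture when $zv<e$. At higher activities it is a hypothesis, and all results below are conditional on it. We write $c$ for constants depending only on $d,\sigma,z,c_0,\xi$. They remain bounded as $z\to0$.

By (14) and (5), $P$, $\rho^{(j)}$ and $u_j$ have limits as the container recedes. The limits are invariant under rigid motions.

They also cluster. Any $2\le j\le d+1$ particles can be divided into two groups at distance $r\ge(L-j\sigma)/d$. By (5) and (14), each density factorises between the groups, with an error of order $e^{-r/\xi}$ times the corresponding power of $z$. A truncated function vanishes when the densities factorise. So, with $\ell=d\xi$,

$$|u_j(S|O)|\le c\,z^je^{-L(S)/\ell} \tag{15}$$

uniformly in $O$. A straddling set lies within distance $L(S)$ of $K$, so (12) has a limit by dominated convergence.

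The insertion cost also converges. By inclusion–exclusion, $e^{-\beta\Delta\Omega_\Lambda[K]}$ is an alternating sum of integrals of $\rho^{(j)}/j!$ over particles meeting $K$. The hard cores bound the number of terms independently of $\Lambda$. Moreover $\beta\Delta\Omega_\Lambda[K]$ lies between zero and $z$ times the measure of these particles.

Now let $\Lambda$ be a growing ball and divide (13) by $|\Lambda|$. Both integrands are uniformly bounded and vanish unless $gK$ meets $\Lambda$. They approach their bulk values when $gK$ is far from the boundary. Applying this to the $d+1$ balls shows that the limits $\beta a_k=\lim\alpha_k/|\Lambda|$ exist. For every convex body $K$ we obtain

$$\boxed{\begin{gathered}\beta\Delta\Omega[K]=\sum_{k=0}^d\beta a_kV_k[K]+\mathcal E[K],\\ \mathcal E=\sum_{j=2}^{d+1}\mathcal E_j,\qquad \mathcal E_j[K]=-\frac1{j!}\int_{\mathcal S_j[K]}u_j(S\,|\,K\cup W_S)\,dS.\end{gathered}} \tag{16}$$

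Equation (16) is the main result of this paper. The coefficient $a_d$ is the exact pressure, since $\alpha_d=\ln\Xi(\Lambda^c)$. The $a_k$ are fixed by (9) and continuation, so neither they nor the total $\mathcal E$ depend on the origin chosen in $K$.

For $zv<1/e$ we can also take the limit in (9) term by term. Penrose's inequality bounds the integral of $|\phi_n|$, with one position fixed, by $n^{n-2}v^{n-1}$. A connected cluster has $L\le n\sigma$. Hence

$$\beta a_k=\frac1{C_{k,d-k}}\sum_{n\ge1}\frac{z^n}{n!}\int_{x_1\text{ at the origin}}\phi_n(X)\,V_{d-k}[\operatorname{conv}X]\,dX. \tag{17}$$

Each coefficient is the Mayer series of the pressure, weighted by an intrinsic volume of the cluster's hull.

## V. Size of the remainder

### A. Arbitrary convex solutes

Let $K$ have inradius $r_K\ge\sigma$, with the origin at the centre of an inscribed ball. Fix the relative arrangement of a set $S$. Let $Z$ be the reflection of its union, translated so that $\mathbf 0\in Z$. The translations for which $S$ straddles $K$ have volume

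$$D=V[K+\operatorname{conv}Z]-V[K+Z].$$

Put $s=L(S)/r_K$, so that $\pm Z\subset sK$. If $s\ge1$, then $D\le(2s)^dV[K]$.

If $s<1$, write $K+Z=K_0+T$ with $K_0=(1-s)K$ and $T=sK+Z$. The set $T$ is a union of convex sets containing the origin, so it is star-shaped. It satisfies $sK\subset T\subset2sK$.

Suppose first that $K_0$ is a polytope. For each facet $F$, with normal $\mathbf n_F$, choose $\mathbf t_F\in T$ maximising $\mathbf n_F\cdot\mathbf t$. The prisms $F+[0,1]\mathbf t_F$ lie in $K_0+T$ and outside the interior of $K_0$.

These prisms have disjoint interiors. An interior point $\mathbf y+\theta\mathbf t_F$ of a prism lies in the relative interior of the facet of $K_0+\theta\operatorname{conv}T$ with normal $\mathbf n_F$. These bodies are strictly nested in $\theta$, so the point determines both $\theta$ and $F$. Therefore

$$V[K_0+T]\ge V[K_0]+\sum_F|F|\,h_T(\mathbf n_F).$$

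The right side consists of the first two terms in the mixed volume expansion of $V[K_0+\operatorname{conv}T]=V[K+\operatorname{conv}Z]$. In that form the inequality extends to any $K_0$, by approximation from inside. So $D$ is at most the sum of the remaining terms, and monotonicity of mixed volumes gives

$$D\le\sum_{i=2}^d\binom di(2s)^iV[K]\le3^ds^2V[K].$$

In both cases $D\le3^d\max(s^2,s^d)V[K]$. Integrating over arrangements with the weight (15) yields

$$|\mathcal E[K]|\le c\,z^2\,\frac{V[K]}{r_K^2}\le c\,z^2\,\frac{A[K]}{r_K}. \tag{18}$$

The last step uses $V\le r_KA$, which follows by integrating the areas of the inner parallel bodies.

For dilations of any fixed solute, $\mathcal E[\lambda K]=\mathcal O(\lambda^{d-2})$. Thus $a_{d-1}/2$ is the exact surface tension of a macroscopic wall.

### B. Smooth solutes

Suppose a ball of radius $R\ge\sigma$ rolls freely inside $K$, meaning $K=K'+R\mathcal B$ with $K'$ convex. Take the origin in $K'$. We claim that every particle of a straddling basis $S$ has

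$$\text{gap}\le \frac{L^2}{2R},\qquad L=L(S). \tag{19}$$

If $\epsilon>0$ at the optimum, the hull contains the origin. Every gap is then at most $L-R\le L^2/2R$.

If $\epsilon=0$, put $\theta=1/h_K(\mathbf q)\le1$. The plane $\partial W_S$ separates $\theta K$ from $\operatorname{conv}S$. These two sets must share a point $\mathbf y^*$, because strict separation would give a better wall. The plane is tangent to $\theta K$ at this point, so $\mathbf y^*=\mathbf y'+\theta R\,\mathbf n$. Here $\mathbf n$ is the normal of the plane and $\mathbf y'\in\theta K'\subset K'$.

By property 3, each particle of $S$ touches the plane at some point $\mathbf b$, and $|\mathbf b-\mathbf y^*|\le L$. Then $|\mathbf b-\mathbf y'|^2\le R^2+L^2$. Since $\mathbf y'+R\mathcal B\subset K$, the gap is at most $\sqrt{R^2+L^2}-R$. This proves (19).

Set $\delta=L^2/2R$. Apply the first bound in (4) to one particle and the second to the others. The straddling $j$-particle bases of diameter at most $L$ then have measure at most

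$$\delta\,A[K]\Big(1+\frac{\sigma+\delta}R\Big)^{d-1}\big(\delta\,d\,\omega_dL^{d-1}\big)^{j-1}.$$

Summing over $L=\sigma,2\sigma,\dots$ with the weight (15) gives

$$|\mathcal E_j[K]|\le c\,z^j\,\frac{A[K]}{R^{\,j}},\qquad j=2,\dots,d+1. \tag{20}$$

Each additional particle in the basis costs one power of curvature. In particular $\mathcal E[\lambda K]=\mathcal O(\lambda^{d-3})$, so $a_{d-2}$ is the exact coefficient of the mean curvature term for smooth walls.

### C. The leading correction

Let $\partial K$ be twice continuously differentiable, with positive definite curvature tensor $\kappa$. A ball rolls freely inside $K$ by Blaschke's theorem [19]. We now compute the limit of $\lambda^{3-d}\mathcal E[\lambda K]$.

By (20) only $\mathcal E_2$ contributes, and every straddling pair is a basis. The proof of (20) also shows that pairs with $L>L_0$ contribute an amount tending to zero as $L_0\to\infty$, uniformly in $\lambda$. We may therefore keep $L$ bounded. The gaps are then $t_i=\tau_i/\lambda$ with $\tau_i$ bounded.

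*The measure.* Fix a species and orientation $B$. A position on $\partial(\lambda K+t\mathcal B-B)$ with normal $\mathbf n$ describes a particle whose nearest solute point $\mathbf y$ also has normal $\mathbf n$. For almost every $\mathbf n$, the body $B$ has a single support point in direction $-\mathbf n$, and then $(\mathbf y,t)$ determines the particle.

By monotonicity of the surface area measure, the measure of positions is $dA(\mathbf y)\,dt$ plus a non-negative excess. Per unit gap, the excess has total mass at most

$$A[\lambda K+(\sigma+t)\mathcal B]-A[\lambda K]=\mathcal O(\lambda^{d-2}).$$

The gap range is $\mathcal O(1/\lambda)$, and by (4) so is the measure of the second particle. The excess thus contributes $\mathcal O(\lambda^{d-4})$ and can be dropped.

Write $\mathbf y_1=\lambda\mathbf y$ with $\mathbf y\in\partial K$, and let $\mathbf r$ be the tangential part of $\mathbf y_2-\mathbf y_1$. The measure of pairs becomes $\lambda^{d-3}(1+o(1))\,dA(\mathbf y)\,d\mathbf r\,d\tau_1d\tau_2$, averaged over species and orientations.

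*The straddling condition.* Work in the tangent frame at $\mathbf y_1$. Let $Q(\mathbf r)=\frac12\mathbf r\cdot\kappa\mathbf r$, acting on tangential components. On bounded sets the solute surface is the graph of $-Q/\lambda+o(1/\lambda)$. Let $\Psi$ be $\lambda$ times the height above this graph. Along any bounded segment,

$$\Psi\big((1-s)\mathbf b_1+s\mathbf b_2\big)=(1-s)\Psi(\mathbf b_1)+s\Psi(\mathbf b_2)-s(1-s)\,Q(\mathbf b_2-\mathbf b_1)+o(1). \tag{21}$$

The pair straddles exactly when this is non-positive for some $\mathbf b_i\in x_i$ and $s\in(0,1)$. On $x_i$ we have $\Psi\ge\tau_i$, and $\Psi=\tau_i+o(1)$ at the point closest to the solute. Note also that

$$\min_{0<s<1}\Big(\frac{\tau_1}s+\frac{\tau_2}{1-s}\Big)=(\sqrt{\tau_1}+\sqrt{\tau_2})^2.$$

If $\sqrt{\tau_1}+\sqrt{\tau_2}<\sqrt{Q(\mathbf r)}$, the segment joining the two closest points therefore enters the solute for all large $\lambda$.

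Conversely, suppose the pair straddles along a sequence $\lambda\to\infty$. Since $\tau_i>0$, (21) keeps $s$ away from 0 and 1, and keeps both $\Psi(\mathbf b_i)$ bounded. So $\mathbf b_i$ approaches the tangent plane. For almost every orientation the limiting particle touches that plane at one point only. Hence $\mathbf b_2-\mathbf b_1\to\mathbf r$, and $\sqrt{\tau_1}+\sqrt{\tau_2}\le\sqrt{Q(\mathbf r)}$.

The limiting region in the $(\tau_1,\tau_2)$ plane has area $Q(\mathbf r)^2/6$.

*The correlation function.* For large $\lambda$ the hull is far from the origin, so $W_S$ is a half-space. Its boundary is tangent to $\theta\lambda K$ at a point $\mathbf y^*$ within bounded distance of $\mathbf y_1$. Since $\mathbf y^*/\lambda\to\mathbf y$, we have $\theta\to1$ and the normal tends to that at $\mathbf y$. The plane also touches $x_1$. So $\lambda K\cup W_S$ converges locally to the tangent half-space $H$.

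By (14), each insertion probability in $u_2$ can be computed to any accuracy inside a fixed large ball. Within that ball the sets of forbidden particles converge in measure, so the partition functions converge. The overlap indicator of the pair converges for almost every $\mathbf r$. Thus $u_2\to u_2(x_1,x_2|H)$ almost everywhere.

Let $u_2^{\rm w}(r)$ be the average of $u_2(x_1,x_2|H)$ over species (with weights $\nu_s$) and orientations, for particles touching the wall at points a distance $r$ apart. Bounded convergence, followed by $L_0\to\infty$, gives

$$\lim_{\lambda\to\infty}\lambda^{3-d}\mathcal E[\lambda K]=-\frac1{48}\int_{\partial K}dA\int_{\mathbb R^{d-1}}(\mathbf r\cdot\kappa\mathbf r)^2\,u_2^{\rm w}(r)\,d\mathbf r .$$

The angular average of $(\mathbf r\cdot\kappa\mathbf r)^2$ is $r^4[3(\operatorname{Tr}\kappa)^2-4e_2]/(d^2-1)$. Here $e_2=\sum_{i<j}\kappa_i\kappa_j$, which is the Gaussian curvature in $d=3$. We arrive at

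$$\Delta\Omega[\lambda K]=\sum_{k=0}^da_kV_k[\lambda K]+\lambda^{d-3}k_b\int_{\partial K}\Big(\tfrac12(\operatorname{Tr}\kappa)^2-\tfrac23e_2\Big)dA+o(\lambda^{d-3}), \tag{22a}$$

$$\beta k_b=-\frac1{8(d^2-1)}\int_{\mathbb R^{d-1}}r^4\,u_2^{\rm w}(r)\,d\mathbf r. \tag{22b}$$

This is the Helfrich form [22], now derived for general solute and solvent shapes, with its rigidity fixed by correlations at a *planar* wall. The same combination of curvatures appears in the Kirste–Porod correction to small-angle scattering [23].

### D. Sharpness

We finally show that no other choice of coefficients in (1) achieves better rates. For particles avoiding the obstacle, $e^{-zv}\le P\le1$ gives $u_2=z^2f_{12}+\mathcal O(z^3)$ uniformly. Taking a geometric mean with (15) gives

$$|u_2-z^2f_{12}|\le c\,z^{5/2}e^{-L/2\ell}. \tag{23}$$

*Smooth solutes.* Two convex bodies resting on a plane both have interior points at every small height. They therefore overlap for an open set of lateral displacements. By (22b) and (23), $k_b>0$ at small $z$ *for every mixture of hard convex bodies*.

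Suppose some functional of the form (1) had error $o(\lambda^{d-3})$ for all smooth solutes. The integral in (22a) would have to vanish if $d=2$, which it does not. For $d\ge3$ it would have to be a fixed multiple of $V_{d-3}\propto\int e_2\,dA$. However, $(\operatorname{Tr}\kappa)^2\ge\frac{2(d-1)}{d-2}e_2$, with equality only at umbilic points. A sphere and a non-spherical ellipsoid therefore require different multiples.

*Polytopes.* By (23) and the proof of (18), $\mathcal E[\lambda K]$ equals $z^2/2$ times the measure of overlapping pairs that straddle $\lambda K$, up to $\mathcal O(z^{5/2}\lambda^{d-2})$.

Take two facets, with normals $\mathbf n_1$ and $\mathbf n_2$, which meet in a $(d-2)$-dimensional edge. Let $\mathbf y$ be an interior point of that edge. Place $x_i$ outside the plane of facet $i$, touching it at $\mathbf y$ with a boundary point at which $x_i$ has a unique normal. Both particles contain $\mathbf y+\delta(\mathbf n_1+\mathbf n_2)$ in their interiors for small $\delta>0$.

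Now slide each contact point slightly into its own facet, so that the segment joining them crosses the interior of the solute. Lift both particles slightly. They overlap and straddle, and both conditions persist under small perturbations. Translating along the edge gives a set of pairs with measure of order $\lambda^{d-2}$.

Hence $\mathcal E[\lambda K]$ is bounded below by a positive multiple of $z^2\lambda^{d-2}$, for small $z$ and large $\lambda$. This cannot be absorbed into (1), because spheres already fix $a_d$, $a_{d-1}$ and $a_{d-2}$.

## VI. Explicit coefficients for single-component hard spheres

For spheres of diameter $\sigma$, the hull of a cluster is $Y+\frac\sigma2\mathcal B$, where $Y$ is the hull of the centres. It meets $K$ exactly when $Y$ meets $K^+=K+\frac\sigma2\mathcal B$. The morphometric part can therefore be written as $\sum_ka_k^+V_k[K^+]$, with $Y$ in place of $\operatorname{conv}X$ in (9).

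For $l\le d-1$, $V_l[Y]$ is the sum over $l$-dimensional faces of the face volume times the external angle [19]. Almost surely each such face is a simplex on $l+1$ centres, whose volume we call $\Sigma_l$. Its external angle is the fraction of unit vectors $\mathbf n$ normal to the simplex for which all other centres lie behind the corresponding plane. This fraction is zero for a simplex that is not a face.

Once again the other particles feel only a wall, so (6b) sums them into $u_{l+1}$. The resulting identity continues to all $z>0$ and passes to the bulk as in section IV, giving

$$\beta a^+_{d-l}=\frac{1}{C_{l,d-l}\,(l+1)!}\int_{(\mathbb R^d)^l}d\mathbf r_1\cdots d\mathbf r_l\;\Sigma_l\int_{\mathbf n\perp\mathbf r_1,\dots,\mathbf r_l}\frac{d\mathbf n}{(d-l)\,\omega_{d-l}}\;u^{\rm w}_{l+1}.$$

Here $u^{\rm w}_{l+1}$ is the truncated function of spheres at $\mathbf 0,\mathbf r_1,\dots,\mathbf r_l$, all touching a planar wall with normal $\mathbf n$.

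The map $\mathbf n\mapsto(\mathbf n\cdot\mathbf r_i)_i$ has Jacobian $l!\,\Sigma_l$ on its zero set. The inner integral can thus be extended to the whole unit sphere by inserting $l!\,\Sigma_l\prod_i\delta(\mathbf n\cdot\mathbf r_i)$. Integrating over the $\mathbf r_i$ first, and using isotropy, we find

$$\beta a^+_{d-l}=\frac{\omega_l}{(l+1)\binom{d-1}l}\int_{(\mathbb R^{d-1})^l}\Sigma_l^2\;u^{\rm w}_{l+1}\;d\mathbf r_1\cdots d\mathbf r_l,\qquad 0\le l\le d-1. \tag{24}$$

In $d=3$, let $\gamma=a_2^+/2$ and $a_C=a_1^+/\pi$ be the coefficients of the area and integrated mean curvature of $K^+$. Then (24) and (22b) read

$$\begin{aligned}\beta p&=u_1^{\rm w},&\qquad \beta\gamma&=\frac14\int r^2u_2^{\rm w}\,d\mathbf r,\\ \beta a_C&=\frac13\int\Sigma_2^2\,u_3^{\rm w}\,d\mathbf r_1d\mathbf r_2,&\qquad \beta k_b&=-\frac1{64}\int r^4u_2^{\rm w}\,d\mathbf r.\end{aligned} \tag{25}$$

The first is the contact theorem, and the second is the known hard-wall sum rule for the surface tension [24]. The third continues this sequence, giving the Tolman coefficient as a moment of triplet correlations at the wall.

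We can test (25) against cluster integrals calculated directly at curved walls. At lowest order $u_2^{\rm w}=-z^2$ for $r<\sigma$, and the packing fraction is $\eta=\pi z\sigma^3/6$. This gives $\beta\gamma\sigma^2=-9\eta^2/2\pi$ and $\beta k_b=3\eta^2/16\pi$.

For the triplet rule, $u_3^{\rm w}=z^3\phi_3$ at lowest order, and $\phi_3$ consists of three chains minus one triangle. In units of $\sigma$, each chain contributes $\pi^2/32$ to the integral of $\Sigma_2^2$. For the triangle we take the longest side as base and integrate the apex over the resulting lens:

$$\frac{3\pi}{16}\int_{-\sqrt3/2}^{\sqrt3/2}y^2\big(2\sqrt{1-y^2}-1\big)\,dy=\frac{\pi^2}{32}-\frac{9\sqrt3\,\pi}{256}.$$

So $\beta a_C=\pi(16\pi+9\sqrt3)\,z^3\sigma^8/768$ at leading order. All three values agree with those Urrutia obtained from spherical and cylindrical walls [8].

## VII. Conclusions

Replacing clusters by their convex hulls extracts a morphometric contribution from every diagram, and leaves a remainder that sums to $d$ correlation integrals. This accounts for the accuracy of (1) without appeal to cancellations among neglected diagrams. Morphometry fails only when particles straddle the solute. At a gently curved surface that requires at least two correlated particles, each confined to a layer whose thickness is proportional to the curvature. The argument holds for any composition and needs only the intrinsic volumes of the solute itself.

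Ref. [4] argued that a bending term must have zero coefficient, because its integral diverges at an edge. We find that the coefficient is positive at low density for every solvent, while the remainder stays finite for polytopes. The local form (22a) applies only when the radii of curvature are large. At edges the remainder is instead of the larger order $\lambda^{d-2}$.

There are three limitations. First, only (13) is unconditional at all densities: the bulk results are proved for $zv<e$, and rest on (14) in the dense liquid. Second, the exact coefficients are series or correlation integrals rather than elementary functions of density, though (25) shows how the leading ones could be measured at a single planar wall. Third, the identity (16) covers every convex body, but our bounds make the remainder relatively small only when the solute is thick compared with the solvent particles. Non-convex solutes are not covered.

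## Appendix: Spatial mixing for $zv<e$

We adapt the recursion and square-root contraction of Michelen and Perkins [18] to mixtures of convex bodies. For a bounded measurable set $\mathcal A$ of allowed particles, let $\Xi_{\mathcal A}$ be the partition function. Let $N_x$ be the set of particles overlapping $x$, and put $P_{\mathcal A}(x)=\Xi_{\mathcal A\setminus N_x}/\Xi_{\mathcal A}$.

Order the particles $y\in N_x$ by the distance $t(y)$ between their position and that of $x$. Ties have measure zero. Let $\mathcal A_t$ be $\mathcal A$ without the members of $N_x$ having $t(y)<t$. Singling out the first member of $N_x$ present in a configuration gives

$$\Xi_{\mathcal A_t}=\Xi_{\mathcal A\setminus N_x}+z\int_{y\in\mathcal A\cap N_x,\ t(y)\ge t}\Xi_{\mathcal A_{t(y)}\setminus N_y}\,dy .$$

This is absolutely continuous in $t$. Integrating its logarithmic derivative yields

$$P_{\mathcal A}(x)=\exp\Big(-z\int_{\mathcal A\cap N_x}P_{\mathcal A_{t(y)}}(y)\,dy\Big). \tag{A1}$$

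Let $\delta(r)\le1$ be the supremum of $|\sqrt{P_{\mathcal A}(x)}-\sqrt{P_{\mathcal A'}(x)}|$, over all $x$ and all $\mathcal A,\mathcal A'$ that agree on particles within distance $r$ of $x$. For $r\ge\sigma$ the domains of integration in (A1) coincide. The sets $\mathcal A_{t(y)}$ and $\mathcal A'_{t(y)}$ then agree within distance $r-\sigma$ of $y$.

Equation (A1) says that $\sqrt{P_{\mathcal A}(x)}=e^{-s^2/2}$, where $s$ is the $L^2(z\,dy)$ norm of $\sqrt{P_{\mathcal A_{t(y)}}(y)}$. By the triangle inequality, $|s-s'|\le\sqrt{zv}\,\delta(r-\sigma)$. The slope of $e^{-s^2/2}$ never exceeds $e^{-1/2}$ in magnitude, so

$$\delta(r)\le\sqrt{zv/e}\;\delta(r-\sigma),\qquad\text{and hence}\qquad\delta(r)\le(zv/e)^{\lfloor r/\sigma\rfloor/2}.$$

Obstacles that coincide within distance $r$ of $x$ allow the same particles within distance $r-\sigma$. Therefore $|P(x|O)-P(x|O')|\le2\delta(r-\sigma)$. This proves (14) for $zv<e$, with constants that are uniform as $z\to0$.
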